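\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\brj}{\mathfrak{brj}}
\newcommand{\tri}{\mathfrak{tri}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bO}{\mathbf O}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
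\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Completing the Freudenthal Magic Square in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Magic Square is constructed from pairs of trialities in an arbitrary symmetric tensor category of characteristic $\ne2$, and its entries are shown to be simple, with explicit exceptions. The trialities, and the Hurwitz algebras, are classified in all the Verlinde categories $\Ver_{p^m}$ with $p$ odd. For superspaces, the $6\times6$ square of Cunha and Elduque in characteristic $3$ is completed to a $9\times 9$ square, and a $5\times5$ square appears in characteristic $5$. All but one of the exceptional contragredient Lie superalgebras specific to odd characteristic occur in them.
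\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Tits} showed in 1966 how to build the Lie algebras of types $F_4$, $E_6$, $E_7$ and $E_8$ from a Hurwitz algebra and a Jordan algebra of degree $3$. The resulting array is Freudenthal's Magic Square. Later versions put two composition algebras on an equal footing. The one relevant here uses their triality Lie algebras, and is due to Barton and Sudbery \cite{BS}, Landsberg and Manivel \cite{LM} and Elduque \cite{E04}.

In characteristic $3$ there are Hurwitz superalgebras of dimensions $3$ and $6$ \cite{Sh,EO}. Cunha and Elduque \cite{CE} used them to add two rows and two columns to the square. They proved that the new entries are Lie superalgebras and identified them. Ten of these give simple superalgebras with no analogue in characteristic $0$. The classification of contragredient Lie superalgebras by Bouarroudj, Grozman and Leites \cite{BGL} contains just four more that are specific to odd characteristic: $\el(5;3)$ and $\brj(2;3)$ in characteristic $3$, and $\el(5;5)$ and $\brj(2;5)$ in characteristic $5$.

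Superspaces are only one of the possible settings in characteristic $p$. Benson, Etingof and Ostrik \cite{BEO} constructed a chain of symmetric tensor categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$, with union $\Ver_{p^\infty}$, where $\Ver_3$ is the category of superspaces. They conjectured that every symmetric tensor category of moderate growth has a fibre functor to $\Ver_{p^\infty}$. This is known for Frobenius exact categories \cite{CEO} and for finite ones \cite{OAI,CF}.

Kannan \cite{Kan} obtained exceptional Lie superalgebras by sending exceptional Lie algebras to $\Ver_p$ (see also \cite{APS,EEK}). Daza-Garc\'ia, Elduque and Sayin \cite{DES} defined composition algebras in tensor categories, and recovered the square of \cite{CE} from the octonions in this way. These papers produce examples, and leave open which composition algebras exist. Elduque and R\'andez-Ib\'a\~nez \cite{ER} have recently classified the unital ones in the category $\Ver_4^+$, of characteristic $2$. In odd characteristic we know of no classification beyond superspaces.

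\smallskip

Our goal is to find how far the square extends. We allow any symmetric tensor category of characteristic $\neq2$. We also replace composition algebras by \emph{trialities}, which are compositions $V_0\otimes V_1\to V_2$ of three objects that need not be isomorphic. The results are these.

\begin{enumerate}
\item Every triality has a type $\tau\in\{1,2,4,8\}$. Its three objects have dimension $\tau$, and their alternating powers vanish in degrees $>\tau$ (Theorems \ref{th:type} and \ref{th:alt}).
\item Any two trialities give a Lie algebra $\frg(T,T')$. It is simple, apart from explicit exceptions (Theorems \ref{th:Lie} and \ref{th:simple}).
\item For every odd $p$, Table \ref{ta:list} lists all the trialities in $\Ver_{p^\infty}$ (Theorem \ref{th:class}). This yields the classification of the Hurwitz algebras there (Corollary \ref{co:Hurwitz}).
\item Up to the order of the $V_i$, there are nine trialities of superspaces in characteristic $3$, and five in characteristic $5$. The corresponding squares contain the one in \cite{CE}, and also $\el(5;3)$, $\el(5;5)$ and $\brj(2;5)$ (Section \ref{se:super}).
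\end{enumerate}

\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc|c}
 &$V_0$&$V_1$&$V_2$& \\ \hline
$S_1$&$\one$&$\one$&$\one$&\\
$S_2$&$\one^2$&$\one^2$&$\one^2$&\\
$\bQ(X,Y,Z)$&$YZ$&$ZX$&$XY$&\\
$\bO(W,X,Y,Z)$&$WX\oplus YZ$&$WY\oplus ZX$&$WZ\oplus XY$&\\
$\bB(X,Y)$&$S^4X\oplus S^2Y$&$S^3X\otimes Y$&$S^3X\otimes Y$&$p\ge5$, $X\ne X_0$\\
$\bC(X)$&$\one\oplus S^6X$&$\one\oplus S^6X$&$\one\oplus S^6X$&$p\ge7$, $X\neq X_0$\\
$\bD_m$&$\one^2\oplus\Lambda^2U_m$&$U_m\oplus U_m^*$&$U_m\oplus U_m^*$&$p=3$, $m\ge2$
\end{tabular}
\medskip
\caption{The trialities in $\Ver_{p^\infty}$}\label{ta:list}
\end{table}

In Table \ref{ta:list}, $XY$ stands for $X\otimes Y$, and $W,X,Y,Z$ run over the \emph{planes}: $X_0=\one^2$ and the standard generators $X_m$ of $\Ver_{p^m}$, $m\geq1$. The object $U_m$ is the image in $\Ver_{3^m}$ of the $SL_2$-module $S^3k^2$.

By (1), a triality always generates a category of moderate growth. So the table covers all Frobenius exact categories and all finite ones (Corollary \ref{co:general}). For other categories its completeness depends on the conjecture above, while (1) and (2) are unconditional. Characteristic $2$ is not treated, and $\brj(2;3)$ does not occur.

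For unital algebras, the restriction on the dimension in (1) goes back to the tensor calculus of Rost \cite{Rost} and Boos (see \cite{West}). Clifford algebras, our main tool, are studied in tensor categories in \cite{Et}. The superalgebras in (4) are known, and models for them appear in \cite{E09}. What is new is that they are entries of a square that is provably complete.

\smallskip

Section 2 develops the general theory of trialities, and Section 3 builds the square. Section 4 contains the classification. Section 5 describes the new entries in the case of superspaces.

\section{Trialities}

Throughout, $k$ is an algebraically closed field of characteristic $p\ne2$, and we work in a symmetric tensor category over $k$, in the sense of \cite{EGNO}.

A formula that is multilinear in some variables denotes a morphism, with a braiding inserted whenever the variables change order. For superspaces this is the rule of signs. A formula that is quadratic in a variable denotes its polarization. Spans are images and linear conditions define kernels, so assertions about elements are assertions about subobjects. We write $\End V=V\otimes V^*$, and call its subobject $\one$ the scalars. Recall that a tensor product of nonzero objects is nonzero, that the algebra $\End V$ is simple, and that its modules are the objects $V\otimes N$, with submodules $V\otimes N'$ for $N'\subseteq N$.

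An \emph{orthogonal object} is an object $V\ne0$ with a nondegenerate symmetric form $b$. The inverse form $\one\to V\otimes V$ is written $\sum_e e\otimes e$, as if $e$ ran over an orthonormal basis. The skew operators form a Lie algebra $\frso(V)\cong\Lambda^2V$, on which the trace form is nondegenerate. It is spanned by the operators
\[
\sigma_{x,y}(z)=b(x,z)y-b(y,z)x .
\]

\begin{lemma}\label{le:so}
Let $V$ be an orthogonal object of dimension $n\in k$.
\begin{enumerate}
\item[(a)] If $\frso(V)=0$, then $V$ is invertible and $n=1$. If $n\neq2$, then $\frso(V)$ is perfect.
\item[(b)] If $\frso(V)$ is not abelian, then $V$ is an irreducible $\frso(V)$-module, and $\End V=\frso(V)+\frso(V)\frso(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $U\neq0$ and $\Lambda^2U=0$, the braiding of $U\otimes U$ is the identity. By duality the identity of $U\otimes U^*$ factors through $\one$, so $U$ is invertible. A partial trace gives $\dim U=1$. The second claim follows from $\sum_e[\sigma_{e,x},\sigma_{e,y}]=(n-2)\sigma_{x,y}$.

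(b) Let $U\ne0,V$ be a submodule. For $u\in U$ and $w\in U^\perp$, the equation $b(\sigma_{x,y}u,w)=0$ says that $u\otimes w=w\otimes u$. Hence $U=U^\perp$ and $\Lambda^2U=0$. Then $V/U\cong U^*$ and $\frso(V)\cong U\otimes U^*\cong\one$ is abelian, a contradiction.

Now let $f$ be orthogonal to $\frso(V)+\frso(V)\frso(V)$ for the trace form. Then $f$ is self-adjoint. For $a\in\frso(V)$, the skew operator $fa+af$ is orthogonal to $\frso(V)$, so it is zero. Thus $f$ both commutes and anticommutes with $[a,a']$, and $[\frso(V),\frso(V)]f=0$. The common kernel of $[\frso(V),\frso(V)]$ in $V$ is a proper submodule, so $f=0$.
\end{proof}

Let $V_0,V_1,V_2$ be orthogonal objects, and let $\langle x_0,x_1,x_2\rangle$ be a trilinear form on them. From now on $\{i,j,l\}=\{0,1,2\}$. Define $x_ix_j=x_jx_i\in V_l$ by $b(x_ix_j,x_l)=\langle x_0,x_1,x_2\rangle$. For $x\in V_i$, multiplication by $x$ is a self-adjoint operator $L_x$ on $V_j\oplus V_l$, which exchanges the summands. We call $T=(V_0,V_1,V_2)$ a \emph{triality} if
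\begin{equation}\label{eq:cliff}
L_xL_y+L_yL_x=b(x,y)\qquad\text{for all $i$ and all } x,y\in V_i .
\end{equation}
Permuting the $V_i$ gives a triality again.

\begin{example}
A \emph{composition algebra} is an orthogonal object with a product such that $b(x\cdot y,z\cdot t)+b(z\cdot y,x\cdot t)=b(x,z)b(y,t)$ \cite{DES}. It is \emph{symmetric} if $b(x\cdot y,z)=b(x,y\cdot z)$. In that case three copies of it, with $\langle x,y,z\rangle=b(x\cdot y,z)$, form a triality. A \emph{Hurwitz algebra} is a unital composition algebra. It becomes symmetric for the product $\bar x\cdot\bar y$, where $\bar x=b(x,1)1-x$. By Hurwitz's theorem there are four trialities of vector spaces. We denote them by $S_1,S_2,S_4,S_8$, according to their dimension.
\end{example}

The \emph{triality Lie algebra} $\tri(T)$ consists of the $d=(d_0,d_1,d_2)\in\bigoplus_i\frso(V_i)$ that annihilate the trilinear form. For $x,y\in V_i$, let $t_{x,y}$ act as $\sigma_{x,y}$ on $V_i$, and as $\frac12b(x,y)-L_xL_y$ on $V_j\oplus V_l$. By \eqref{eq:cliff}, $t_{x,y}$ is skew and $[t_{x,y},L_z]=L_{\sigma_{x,y}(z)}$ for $z\in V_i$. So $t_{x,y}\in\tri(T)$. Also $[d,t_{x,y}]=t_{dx,y}+t_{x,dy}$. Hence $\sigma_{x,y}\mapsto t_{x,y}$ is a homomorphism
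\[
t^i:\frso(V_i)\to\tri(T),
\]
which is a section of the projection $d\mapsto d_i$ and whose image is an ideal. We write $\varphi_{ji}:\frso(V_i)\to\frso(V_j)$ for its $j$th component, and put $\tri'(T)=\sum_it^i(\frso(V_i))$.

For $x\in V_0$, $y\in V_1$ and $z\in V_2$ we have
\begin{equation}\label{eq:cyc}
t_{x,yz}+t_{y,zx}+t_{z,xy}=0 .
\end{equation}
By symmetry it suffices to evaluate at $w\in V_0$. The last two terms give $(xy)(zw)-y(w(xz))$. By \eqref{eq:cliff} this equals $(xy)(zw)+y(x(zw))-b(x,w)yz=b(y,zw)x-b(x,w)yz$, which is $-\sigma_{x,yz}(w)$.

Define $\Gamma_{ji}:\End V_i\to\End V_j$ by $\Gamma_{ji}(f)=\sum_{e\in V_l}L_efL_e$. The maps $\Gamma_{ji}$ and $\Gamma_{ij}$ are adjoint for the trace forms. The operator $b(x,\cdot)y$ is sent to $L_yL_x$, so
\begin{equation}\label{eq:Gamma}
\Gamma_{ji}(f)=2\varphi_{ji}(f)\ \text{ if $f$ is skew},\qquad
\Gamma_{ji}(f)=\tfrac12\tr f\ \text{ if $f$ is self-adjoint}.
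\end{equation}
Since $\Gamma_{ji}(1)=\sum_eL_eL_e=\frac12\dim V_l$, the three objects have the same dimension $n$.

Let $d\in\tri(T)$. Then $d_i=\frac12\sum_{e\in V_i}\sigma_{e,d_ie}$, so $\varphi_{ji}(d_i)=-\frac12\sum_eL_eL_{d_ie}$. On $V_j$ we have $L_{d_ie}=d_lL_e-L_ed_j$. Therefore
\begin{equation}\label{eq:d}
\varphi_{ji}(d_i)+\varphi_{jl}(d_l)=\tfrac n4\,d_j .
\end{equation}
Put $\lambda=\frac n4-1$. Taking $d$ in the images of $t^i$ and of $t^j$ gives
\begin{equation}\label{eq:phi}
\varphi_{jl}\varphi_{li}=\lambda\varphi_{ji},\qquad
\varphi_{ji}\varphi_{ij}+\varphi_{jl}\varphi_{lj}=1+\lambda .
\end{equation}

\begin{theorem}\label{th:type}
Every triality is of exactly one of the following types.
\begin{description}
\item[Type 1] $n=1$, and all the $\frso(V_i)$ vanish.
\item[Type 2] $n=2$, the $\varphi_{ji}$ are isomorphisms, and the $\frso(V_i)$ are nonzero and abelian.
\item[Type 4] $n=4$, and not all the $\frso(V_i)$ vanish. Here each $\frso(V_i)$ is the orthogonal direct sum of the ideals $\frh_{ij}=\operatorname{im}\varphi_{ij}$ and $\frh_{il}=\operatorname{im}\varphi_{il}$.
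\item[Type 8] $n=8$, the $\varphi_{ji}$ are isomorphisms, and the $\frso(V_i)$ are not abelian.
\end{description}
\end{theorem}

\begin{proof}
By Lemma \ref{le:so} we may assume that $\frso(V_0)\neq0$. Put $E_j=\varphi_{0j}\varphi_{j0}$ for $j=1,2$. These operators are self-adjoint, and \eqref{eq:phi} gives
\[
E_1+E_2=1+\lambda,\qquad \lambda E_1=\varphi_{01}\varphi_{12}\varphi_{20}=\lambda E_2,\qquad E_1E_2=\lambda^2E_1 .
\]
If $\lambda=0$, then $E_1,E_2$ are complementary idempotents, and $E_j\varphi_{0j}=\varphi_{0j}$. The same holds at the other two indices, so $T$ has type $4$.

Otherwise $E_1=E_2=\frac12(1+\lambda)$, and hence $(\lambda+1)(\lambda-1)(2\lambda+1)=0$.

Suppose $\lambda=-1$, that is, $n=0$. Then $E_j=0$, so the image of $\varphi_{j0}$ is a totally isotropic ideal of $\frso(V_j)$, and is therefore abelian. But $\frso(V_0)$ is perfect. So $\varphi_{j0}=0$, and its adjoint $\varphi_{0j}$ vanishes too. Now \eqref{eq:cyc} gives $\sigma_{x,yz}=0$. Since $V_1V_2=V_0$ by \eqref{eq:cliff}, we get $\frso(V_0)=0$, a contradiction.

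So $\lambda$ is $1$ or $-\frac12$, and $\varphi_{ij}\varphi_{ji}=\frac12(1+\lambda)=\lambda^2$ for all $i\neq j$. Thus the $\varphi_{ji}$ are isomorphisms. If $\frso(V_0)$ is abelian, then $n=2$ by Lemma \ref{le:so}. If not, the scalars $\lambda^2=\varphi_{01}\varphi_{10}$ and $\lambda^3=\varphi_{01}\varphi_{12}\varphi_{20}$ are automorphisms of a nonabelian Lie algebra. Then $\lambda=1$ and $n=8$.
\end{proof}

In particular $n\ne0$. Note that $n$ does not determine the type when $p=3$ or $7$.

Let $A\subseteq\End(V_1\oplus V_2)$ be the algebra generated by the $L_x$ with $x\in V_0$. Let $A^+$ and $A^-$ be its even and odd parts. Let $A_r$ be the span of the products of $r$ generators, so that $A_{r-2}\subseteq A_r$.

\begin{lemma}\label{le:schur}
\begin{enumerate}
\item[(a)] A self-adjoint $s\in\End V_j$ that commutes with all $L_xL_y$, $x,y\in V_i$, is a scalar.
\item[(b)] Let $T$ and $\hat T$ be trialities with $V_0=\hat V_0$. If some isomorphism $f_1:V_1\to\hat V_1$ intertwines the operators $L_xL_y$ and $\hat L_x\hat L_y$, $x,y\in V_0$, then $T\cong\hat T$.
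\item[(c)] $\tri'(T)=\tri(T)$, unless $p=3$ and $T$ has type $2$. In that case the inclusion is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\Gamma_{jl}\Gamma_{lj}(s)$ equals $(\frac n2)^2s$ by \eqref{eq:cliff}, and $\frac n4\tr s$ by \eqref{eq:Gamma}.

(b) Put $f_2=\frac2n\sum_{e\in V_0}\hat L_ef_1L_e$. Then $f=f_1\oplus f_2$ satisfies $fL_x=\hat L_xf$, and the same formula applied to $f_1^{-1}$ gives its inverse. Write $\hat b(fu,fv)=b(gu,v)$. The map $g$ is self-adjoint and commutes with the $L_x$, so it is a scalar by (a). A multiple of $f$ is then an isometry.

(c) By \eqref{eq:d}, $\sum_it^i(d_i)=(1+\frac n4)d$ for $d\in\tri(T)$. This settles type $4$, and types $2$ and $8$ when $p\ne3$. Type $1$ is trivial. In type $8$, if $d_0=0$ then $d_j$ commutes with the image of $\varphi_{j0}$, which generates $\End V_j$. So $d=0$, and $\tri(T)=t^0(\frso(V_0))$. In type $2$ with $p=3$ we have $\lambda=1$, so $\tri'(T)=t^0(\frso(V_0))$ by \eqref{eq:phi}. But any $a\in\frso(V_1)$ commutes with $A^+$, so $(0,a,\frac2n\Gamma_{21}(a))\in\tri(T)$, as in (b).
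\end{proof}

Let $\Alt^rV$ be the image of the antisymmetrizer $a_r$ on $V^{\otimes r}$. As in \cite{CEO}, put $\alt V=\sup\{r:\Alt^rV\ne0\}$. The partial trace of $a_{r+1}$ is $(\dim V-r)a_r$. So $\dim V=\alt V$ in $k$ whenever $\alt V$ is finite.

\begin{theorem}\label{th:alt}
If $T$ has type $\tau$, then $\alt V_i\le\tau$ for all $i$. Moreover, suppose that $\tau=8$, or that $\tau=4$ and $\frso(V_0)\ne0$. Then the trace form of $A$ on $V_1\oplus V_2$ is nondegenerate, and:
\begin{itemize}
\item for $\tau=4$, $A^+=(\one\oplus\frh_{10})\times(\one\oplus\frh_{20})$;
\item for $\tau=8$, either $A^+=\End V_1\times\End V_2$, or both projections $A^+\to\End V_j$ are isomorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to bound $\alt V_0$, and we may assume $\frso(V_0)\neq0$. The graded commutator with $L_y$ maps $A_r$ into $A_{r-1}$. Applying $r$ such commutators kills $A_{r-2}$, and sends $L_{x_1}\cdots L_{x_r}$ to $\pm\det\bigl(b(y_u,x_v)\bigr)$. Hence
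\[
A_r=A_{r-2}\ \Longrightarrow\ \Alt^rV_0=0 .
\]
We will deduce that $\alt V_0\le\tau+2$. As $\alt V_0=\tau$ in $k$ and $p\ne2$, this forces $\alt V_0\le\tau$.

Also, if the trace form is nondegenerate on $A^+$, then it is so on $A$. Indeed, if $\omega\in A^-$ is orthogonal to $A^-$, then $\omega L_x=0$ for all $x$, so $\omega=0$.

\emph{Type $2$.} For $a,a'\in\frso(V_0)$, the product $\varphi_{j0}(a)\varphi_{j0}(a')$ is a scalar by Lemma \ref{le:schur}(a). Its trace $\lambda^2\tr(aa')$ is the same for $j=1,2$. So $A_4=A_2$.

\emph{Type $4$.} The map $\varphi_{10}$ kills $\frh_{02}$, and $\varphi_{20}$ kills $\frh_{01}$. Thus $A_2=\one+(\frh_{10}\times\frh_{20})$. For $a,a'\in\frh_{10}$, the self-adjoint operator $aa'+a'a$ commutes with $\frh_{12}$. So it is the scalar $\frac2n\tr(aa')$, by Lemma \ref{le:schur}(a). The same holds for $\frh_{20}$. The trace form is nondegenerate on both of these ideals, and one of them is nonzero. Hence $A^+=A_4$ is the stated product, and its trace form is nondegenerate.

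\emph{Type $8$.} By Lemma \ref{le:so}(b), $A_4$ projects onto $\End V_1$ and onto $\End V_2$. Let $J=A_6\cap(\End V_1\times0)$.

If $J=0$, then $A_6=A_4$, so $A^+=A_4\cong\End V_2$ is simple. Both projections are then isomorphisms. The radical of the trace form is a proper ideal, because $\tr1=2n\ne0$, so it is zero.

If $J\ne0$, then $A_4J$ is a nonzero left ideal of $\End V_1$. It is stable under commutators with $\frso(V_1)$, so it is a two-sided ideal. Therefore $A_{10}=\End V_1\times\End V_2=A^+$, and the trace form is nondegenerate. Let $\omega\in A^-$ be orthogonal to $A_9$. For $a\in A_{10}$ we have $[a,L_x]\in A_9$, so $\tr([L_x,\omega]a)=\tr(\omega[a,L_x])=0$. Thus $\omega$ commutes with all the $L_x$, and hence with the idempotent $(1,0)\in A^+$. Being odd, $\omega=0$. So $A^-=A_9$, and $A_{11}=A_9$.
\end{proof}

\begin{corollary}\label{co:unique}
Let $T$ and $\hat T$ be trialities with $V_0=\hat V_0$ and $\frso(V_0)\ne0$, both of type $4$ or both of type $8$. Then $L_x\mapsto\hat L_x$ defines an isomorphism $A\cong\hat A$. If the type is $8$, and $\one$ is the only invertible object of dimension $1$, then $T\cong\hat T$ up to exchanging $V_1$ and $V_2$.
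\end{corollary}

\begin{proof}
The trace of $L_{x_1}\cdots L_{x_r}$ is zero for odd $r$. For even $r$, it is computed recursively from $b$ and $\tr1=2n$, using \eqref{eq:cliff} and the cyclicity of the trace. By Theorem \ref{th:alt}, both $A$ and $\hat A$ are the quotient of the tensor algebra of $V_0$ by the radical of this trace.

In type $8$, the surjection $A^+\to\End\hat V_1$ factors through $\End V_1$ or $\End V_2$, say the first. So $\hat V_1\cong V_1\otimes N$ as modules, where $N$ is invertible of dimension $1$. Now Lemma \ref{le:schur}(b) applies.
\end{proof}

\section{The Magic Square of a tensor category}

Let $T=(V_i)$ and $T'=(V_i')$ be trialities, of dimensions $n$ and $n'$. Put $W_i=V_i\otimes V_i'$, $\frg_0=\tri(T)\oplus\tri(T')$, and
\[
\frg=\frg(T,T')=\frg_0\oplus W_0\oplus W_1\oplus W_2 .
\]
We define an anticommutative bracket. The Lie algebra $\frg_0$ acts naturally on the $W_i$, and, with indices modulo $3$,
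\[
[x\otimes x',y\otimes y']=
\begin{cases}
xy\otimes x'y'&\text{on }W_i\otimes W_{i+1},\\
b(x',y')\,t_{x,y}+b(x,y)\,t_{x',y'}&\text{on }W_i\otimes W_i .
\end{cases}
\]
For symmetric composition algebras and superalgebras, these are the formulas of \cite{E04} and \cite{CE}. Permuting the indices of $T$ and $T'$ simultaneously does not change $\frg$ up to isomorphism. (For a transposition, change the signs of the $W_i$.)

\begin{theorem}\label{th:Lie}
$\frg(T,T')$ is a Lie algebra, and $\ad$ embeds it in the associative algebra $\End\frg$.
\end{theorem}

\begin{proof}
The argument for the Jacobi identity is that of \cite{E04}. If one argument lies in $\frg_0$, the identity expresses the invariance of the bracket. On $W_0\otimes W_1\otimes W_2$ it follows from \eqref{eq:cyc}.

On $W_i^{\otimes3}$ it is the vanishing of the cyclic sum of
\[
b(x',y')\bigl(b(x,z)y-b(y,z)x\bigr)\otimes z'+b(x,y)\,z\otimes\bigl(b(x',z')y'-b(y',z')x'\bigr).
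\]
There the first term cancels a cyclic shift of the fourth, and the second cancels a shift of the third.

Finally, let $u=x\otimes x'$ and $v=y\otimes y'$ lie in $W_i$. On $W_j$ we have $\ad u\ad v=-L_xL_y\otimes L_{x'}L_{y'}$. Write $L_xL_y=\frac12b-t$ and $L_yL_x=\frac12b+t$, and likewise for $T'$. Then $[\ad u,\ad v]=b'\,t\otimes1+b\,1\otimes t'=\ad[u,v]$.

The centre is graded for the obvious $\mathbb Z_2^2$-grading. The algebra $\frg_0$ acts faithfully on $\bigoplus W_i$, as one sees by taking partial traces. Moreover,
\begin{equation}\label{eq:cas}
\sum_{e\in V_i,\,e'\in V_i'}\ad(e\otimes e')^2=-\tfrac14nn'\ne0\qquad\text{on }W_j .
\end{equation}
So the centre is zero.
\end{proof}

The last assertion includes the identity $[x,[x,x]]=0$ for odd elements of a superalgebra in characteristic $3$.

Since $\sum_{e'}[x\otimes e',y\otimes e']=n't_{x,y}$, the subalgebra generated by the $W_i$ is the ideal
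\[
\frg'=\frg'(T,T')=\tri'(T)\oplus\tri'(T')\oplus W_0\oplus W_1\oplus W_2 .
\]
By Lemma \ref{le:schur}(c), $\frg'=\frg$ unless $p=3$ and one of the trialities has type $2$.

\begin{theorem}\label{th:simple}
The Lie algebra $\frg'(T,T')$ is simple, and it lies in every nonzero ideal of $\frg(T,T')$, except possibly in these two cases:
\begin{enumerate}
\item[(a)] both trialities have type $2$;
\item[(b)] $p=5$, one triality has type $1$, and the other has type $8$ and satisfies $S^2V_i\cong\one$ for some $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I\neq0$ be a subobject of $\frg$ that is stable under $\ad\frg'$. We must show that $I\supseteq\frg'$.

For $x\in V_i$ and $x'\in V_i'$, consider the operator $\ad(x\otimes x')^2+\frac14b(x,x)b(x',x')$. It is quadratic in $x$ and in $x'$. Identify $S^2V_i$ with the self-adjoint operators by $x\otimes x\mapsto b(x,\cdot)x$. We obtain operators $P_i(s,s')$ on $\frg$, bilinear in self-adjoint $s\in\End V_i$ and $s'\in\End V_i'$. They preserve $I$, $\frg_0$ and $W_i$, and they kill $W_j$ and $W_l$. The formula for the bracket gives
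\[
P_i(s,s')\big|_{W_i}=2\bigl(s-\tfrac12\tr s\bigr)\otimes\bigl(s'-\tfrac12\tr s'\bigr)-\tfrac14\tr s\,\tr s' .
\]

\emph{Step 1: the $P_i(s,s')$ have no common kernel in $W_i$.} On $W_i$ we have $4P_i(1,1)=(n-4)(n'-4)-8$. For $n,n'\in\{1,2,4,8\}$, this integer is $\pm$ a power of $2$, except for the value $-20$ at $\{n,n'\}=\{1,8\}$. So we may assume that $p=5$, that $T$ has type $8$, and that $T'$ has type $1$. Then $P_i(s,1)=s\otimes1$ for traceless $s$. As (b) is excluded, the traceless self-adjoint operators do not all vanish. Their common kernel is a proper $\frso(V_i)$-submodule, so it is zero by Lemma \ref{le:so}(b).

\emph{Step 2: $I$ meets some $W_i$.} If $I\subseteq\frg_0$, then $[I,W_i]=0$ for all $i$, so $I=0$. Hence we may assume that the projection $I_0$ of $I$ to $W_0$ is nonzero. The composites $P_1\circ\ad(W_2)\circ P_0$ kill $\frg_0\oplus W_1\oplus W_2$, and map $W_0$ to $W_1$. By Step 1 and \eqref{eq:cas} they do not kill $I_0$. So $I\cap W_1\ne0$.

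\emph{Step 3: $I\supseteq W_1$.} We may assume that $T'$ is not of type $2$. Then $\frso(V_1')$ is zero or nonabelian, so it generates $\End V_1'$ as a unital algebra. Thus $I\cap W_1=U\otimes V_1'$, for some $\frso(V_1)$-submodule $U\neq0$. If $T$ is not of type $2$, then $U=V_1$ for the same reason.

If $T$ has type $2$, note that $P_1(s,s')=s\otimes(2s'-\tr s')$ for traceless $s$. The map $s'\mapsto2s'-\tr s'$ is not zero. Otherwise $n'=2$ and $S^2V_1'\cong\one$, whereas $\dim S^2V_1'=3$. So $U$ is also stable under the traceless self-adjoint operators. It is therefore stable under $\End V_1$, and $U=V_1$.

Finally, \eqref{eq:cas} gives $W_2=[W_0,W_1]$ and $W_0=[W_1,W_2]$. Hence $I\supseteq\frg'$.
\end{proof}

\section{Trialities in the Verlinde categories}

Let $p$ be odd. We use the following facts from \cite[Theorem 1.3 and Sections 3--4]{BEO}. Here $T(i)$ denotes the indecomposable tilting $SL_2$-module of highest weight $i$.

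\begin{enumerate}
\item[(V1)] For $m\ge1$ there is a symmetric monoidal functor $F_m$ from tilting $SL_2$-modules to $\Ver_{p^m}$. It is fully faithful on the $T(i)$ with $i<p^m-1$. The object $X_m=F_m(k^2)$ has Frobenius--Perron dimension $\FP X_m=2\cos(\pi/p^m)$.
\item[(V2)] The simple objects of $\Ver_{p^\infty}$ are the finite products $L=\bigotimes_{m\ge1}S^{a_m}X_m$, with $0\le a_1\le p-2$ and $0\le a_m\le p-1$. The category is $\mathbb Z_2$-graded by the parity of $\sum a_m$. The invertible objects are $\one$ and the odd line $\Pi=S^{p-2}X_1$.
\item[(V3)] $\Ext^1(L,L')$ vanishes unless the digits of $L$ and $L'$ differ only in two consecutive places $m-1$ and $m$, with $|a_{m-1}-a'_{m-1}|=1$ and $a_m+a_m'=p-2$. In that case it has dimension $1$.
\item[(V4)] For $m\ge2$, the indecomposable object $F_m(T(2p-2))$ has composition factors $\one$, $X_{m-1}\otimes S^{p-2}X_m$, $\one$.
\end{enumerate}

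The functor $F_m$ extends to a rigid monoidal category of $SL_2$-modules that contains all modules with weights $<p^m-1$ (\cite[Section 3]{New} and \cite[Lemma 3.3]{BEO}). We let $F_0$ be the forgetful functor, so that $X_0=\one^2$.

A simple object carries a nondegenerate form, which is symmetric if $\sum a_m$ is even and skew otherwise. We call it orthogonal or symplectic accordingly. Symplectic factors have even multiplicity in an orthogonal object. Indeed, a simple subobject is either nondegenerate or totally isotropic, and one uses induction. Isomorphic orthogonal objects are isometric, because a self-adjoint automorphism has a self-adjoint square root.

\begin{example}\label{ex:models}
Let a product of copies of $SL_2$ act on $S_4$ or $S_8$. Assign a plane $X_m$ to each copy, and let $F$ be the tensor product of the corresponding functors $F_m$. If $F$ is defined on the three modules, it produces a triality in $\Ver_{p^\infty}$. The families in Table \ref{ta:list} come from these actions:
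\begin{itemize}
\item $\bQ$: the natural action of $SL_2^3$ on $S_4$.
\item $\bO$: $SL_2^4=\mathrm{Spin}_4\times\mathrm{Spin}_4\to\mathrm{Spin}_8$.
\item $\bB$: $SL_2^2\to Sp_4\times SL_2=\mathrm{Spin}_5\times\mathrm{Spin}_3\to\mathrm{Spin}_8$, using $S^3k^2$ in the first factor.
\item $\bC$: $SL_2\to\mathrm{Spin}_7\to\mathrm{Spin}_8$, using $S^6k^2$.
\item $\bD$: $SL_2\to SL_4=\mathrm{Spin}_6\to\mathrm{Spin}_8$, using $S^3k^2$, for $p=3$.
\end{itemize}
In the last case $\Lambda^2S^3k^2$ is self-dual and has a good filtration, so it is $T(4)$. Thus $\Lambda^2U_m=F_m(T(4))$.
\end{example}

Define the \emph{weights} of $L=\bigotimes S^{a_m}X_m$ to be the numbers $\sum_m c_m/p^m$, with $c_m\in\{a_m,a_m-2,\dots,-a_m\}$. They lie in the open interval $|w|<1-\frac1p$. The weights of an object $V$ are those of its composition factors, counted with multiplicity, and $\size V$ is their number. Clearly $\size V=\dim V$ in $k$.

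The next lemma is what makes the classification finite. For related results on exterior and alternating powers, see \cite{CFNO}.

\begin{lemma}\label{le:size}
Every object $V$ of $\Ver_{p^\infty}$ satisfies $\size V\le\alt V$.
\end{lemma}

\begin{proof}
Let $N=\alt V$ be finite, and fix a lifting $\zeta\mapsto\tilde\zeta$ of the roots of unity of $k$ to $\mathbb C$. For $\ell$ prime to $p$, put $\psi^\ell(V)=\sum_\zeta\tilde\zeta\,[V^{\otimes\ell}_\zeta]$, where $V^{\otimes\ell}_\zeta$ is the $\zeta$-eigenobject of an $\ell$-cycle. This is the usual Adams operation. It is multiplicative. It is also additive on short exact sequences, since the mixed terms are induced from proper subgroups of the cyclic group $C_\ell$. It commutes with $F_m$, and it acts on characters of $SL_2$ by $q\mapsto q^\ell$. By (V1) and (V2),
\[
\FP\psi^\ell(V)=\sum_w e^{\pi i\ell w},
\]
where $w$ runs over the weights of $V$.

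For a module $Y$ over the symmetric group $\Sigma_r$, let $\Phi(Y)$ be the image of $\sum_{g\in\Sigma_r}g$ on $V^{\otimes r}\otimes Y$. Then $\Phi$ is additive, and $\Phi(\mathrm{sgn})=\Alt^rV$. It takes induction products to tensor products. For $p\nmid\ell$, it takes $\Ind_{C_\ell}^{\Sigma_\ell}\chi$ to the $\chi^{-1}$-eigenobject in $V^{\otimes\ell}$.

Restrict $\Phi$ to the direct sums of summands of modules induced from sign characters of Young subgroups. These are the sums of Young modules, twisted by the sign. They lift to characteristic $0$, and their multiplicities in those induced modules form a unitriangular matrix \cite{James}. So their split Grothendieck ring, under induction, is the ring of symmetric functions, with $\mathrm{sgn}$ corresponding to the elementary function $e_r$. For $p\nmid\ell$ the modules $\Ind_{C_\ell}^{\Sigma_\ell}\chi$ are projective, so they are among these. If $c$ generates $C_\ell$, then $\sum_\chi\tilde\chi(c)^{-1}[\Ind\chi]$ is the power sum $p_\ell$.

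Hence $\FP\circ\Phi$ is a complex character of the ring of symmetric functions. It sends $p_\ell$ to $\FP\psi^\ell(V)$ for $p\nmid\ell$. It kills $e_r$ for $r>N$, but not $e_N$. So it is evaluation at some $z_1,\dots,z_N\in\mathbb C^\times$.

Let $\mu(z)$ be the multiplicity of $z$ among the $z_j$, minus its multiplicity among the $e^{\pi iw}$. We have shown that $\sum_z\mu(z)z^\ell=0$ for all $\ell\geq1$ prime to $p$. If $\eta^p=1$, it follows that $\sum_z(\mu(\eta z)-\mu(z))z^\ell=0$ for all $\ell\ge1$. So $\mu$ is constant on the cosets of the group of $p$th roots of unity. The numbers $e^{\pi iw}$ avoid a closed arc of length $2\pi/p$, so each coset contains a point where $\mu\geq0$. Thus $\mu\ge0$, and $N-\size V=\sum_z\mu(z)\ge0$.
\end{proof}

\begin{lemma}\label{le:plane}
Let $N$ be an object of $\Ver_{p^\infty}$ of dimension $2$, with a nondegenerate skew form $\omega$ and with $\Lambda^2N\cong\one$. Then $N$ is a plane.
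\end{lemma}

\begin{proof}
The operators $\omega(x,\cdot)y-\omega(y,\cdot)x$ span the self-adjoint part of $\End N$. This part is isomorphic to $\Lambda^2N$, so it consists of the scalars. Taking traces gives $\omega(x,y)z+\omega(y,z)x+\omega(z,x)y=0$. Since $a_2$ factors through $\omega$, this means that $a_3=0$. By Lemma \ref{le:size}, $\size N=2$. So $N$ is some $X_m$, or is an extension of $\one$ by $\one$, which splits by (V3).
\end{proof}

\begin{lemma}\label{le:small}
Let $V$ be an orthogonal object of $\Ver_{p^\infty}$ with $\size V\le8$.
\begin{enumerate}
\item[(a)] If $V$ is semisimple, it is a direct sum of objects $\one$, $S^2X$, $X\otimes Y$, $S^4X$, $S^6X$ and $S^3X\otimes Y$, of respective sizes $1,3,4,5,7,8$. Here $X\ne X_0$ and $Y$ are planes.
\item[(b)] Otherwise $p=3$ and $\size V\ge6$. Either all the composition factors of $V$ are symplectic, or $V\cong F_m(T(4))\oplus\one^r$ with $m\ge2$ and $r\le2$.
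\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (V2), the list comprises the orthogonal simple objects of size $\le8$, and the doubles (with $Y=X_0$) of the symplectic ones of size $\le4$.

(b) Split off a maximal nondegenerate semisimple subobject, and let $V'\ne0$ be its orthogonal complement. Then $\soc V'$ is totally isotropic, so $\soc V'\subseteq(\soc V')^\perp=\rad V'$. As $V'/\rad V'\cong\soc V'$, each factor of the socle occurs at least twice in $V'$.

Choose $L$ in the socle, and a factor $L'$ of $V'$, with $\Ext^1(L',L)\ne0$. By (V3), $L$ and $L'$ are distinct, have the same parity, and satisfy $\size L\cdot\size L'\ge2(p-1)$. If they are symplectic, each occurs at least twice. Then both have size $2$, they account for all of $V$, and $p=3$.

Suppose they are orthogonal. Then $2\size L+\size L'\le8$, and neither has size $2$. So one of them is $\one$. By (V3) the other is $X_{m-1}\otimes S^{p-2}X_m$, of size $2(p-1)$. This forces $p=3$, $L=\one$ and $L'=X_{m-1}\otimes X_m$. The remaining factors of $V$ have total size at most $2$, so they are trivial.

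Thus $\soc V'$ is a sum of copies of $\one$. Since $\Ext^1(\one,\one)=0$, the object $V'/\soc V'$ has no trivial subobject. Dually, $\rad V'$ has no trivial quotient. As $\dim\Ext^1(L',\one)=1$, it follows that $\rad V'$ is the unique nonsplit extension $E$ of $L'$ by $\one$. So $V'$ is a nonsplit extension of $\one$ by $E$. Such an extension is unique up to isomorphism, because $\Ext^1(\one,E)$ embeds in $\Ext^1(\one,L')$. By (V4), the orthogonal object $F_m(T(4))$ has this form too.
\end{proof}

\begin{theorem}\label{th:class}
Let $p$ be odd. Up to isomorphism and permutation of the $V_i$, the trialities in $\Ver_{p^\infty}$ are those in Table \ref{ta:list}. The order of the planes in $\bQ$ and in $\bO$ is immaterial. The only other repetitions are
\[
\bQ(X_1,X_1,X_1)=S_1,\quad \bO(X_1,X_1,X_1,X_1)=S_2\quad(p=3),\qquad \bC(X_1)=S_1\quad(p=7).
\]
\end{theorem}

\begin{proof}
Let $T$ have type $\tau$. By Theorem \ref{th:alt} and Lemma \ref{le:size},
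\[
\size V_i\le\tau,\qquad \size V_i\equiv\tau\pmod p .
\]
For $\tau=1,2$, Lemma \ref{le:small} gives $V_i\cong\one^\tau$. So $T$ is a triality of vector spaces, and $T=S_\tau$.

\emph{Type $4$.} We may assume that $\frso(V_0)\ne0$, so $\size V_0=4$. By Lemma \ref{le:small}, and since $X\otimes X\cong\one\oplus S^2X$, we have $V_0\cong Y\otimes Z$ for two planes $Y$ and $Z$. Compare $T$ with $\bQ(X_0,Y,Z)$. Corollary \ref{co:unique} gives $A^+\cong\End Z\times\End Y$. By Theorem \ref{th:alt}, the two factors act on $V_1$ and $V_2$ separately. So, after exchanging these if necessary, $V_1\cong Z\otimes N$ as an $A^+$-module, where $\dim N=2$.

The involution that $b$ induces on $\End Z$ reverses the products of generators. So it is the same as in $\bQ(X_0,Y,Z)$, where it comes from the skew form of $Z$. Hence $b$ is the product of that form and a nondegenerate skew form on $N$. By Lemma \ref{le:schur}(a), the self-adjoint operators on $N$ are scalars, that is, $\Lambda^2N\cong\one$. Thus $N$ is a plane, by Lemma \ref{le:plane}. Lemma \ref{le:schur}(b) now gives $T\cong\bQ(N,Y,Z)$.

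\emph{Type $8$.} By Corollary \ref{co:unique}, it suffices to show that one of the $V_i$ occurs in one of the last four rows of the table. That row then has type $8$, because $n=8$ and $\frso(V_i)$ is not abelian.

Suppose that some $V_i$ is semisimple. Its size is not $1$ or $2$, since $\frso(V_i)$ is not abelian. So its size is $8$, or $5$ with $p=3$, or $3$ with $p=5$. Consider the sizes of its summands in Lemma \ref{le:small}(a).
\begin{itemize}
\item The patterns $(8)$, $(5,3)$ and $(5,1,1,1)$ occur in $\bB$, and $(7,1)$ occurs in $\bC$.
\item Any other partition of $8$ into the available sizes has parts in $\{1,3,4\}$, and splits into two partitions of $4$. Then $V_i\cong WX\oplus YZ$ occurs in $\bO$.
\item If the size is $5$ and $p=3$, then $V_i\cong\one\oplus YZ\cong X_1X_1\oplus YZ$ occurs in $\bO$.
\item If the size is $3$ and $p=5$, then $V_i\cong S^2Y$ for a plane $Y$. This occurs in $\bB(X_1,Y)$, because $S^4X_1=0$.
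\end{itemize}

Suppose that no $V_i$ is semisimple, so that $p=3$. The trilinear form is nonzero. By the $\mathbb Z_2$-grading, the factors of $V_0$, $V_1$ and $V_2$ cannot all be symplectic. By Lemma \ref{le:small}(b) and the congruence above, some $V_i$ is $F_m(T(4))\oplus\one^2$. This occurs in $\bD_m$.

Permuting the planes in $\bQ$ or $\bO$ amounts to permuting the indices of $S_4$ or $S_8$. The three listed identifications follow from the sizes. In all other cases, the family and the planes are read off from the decompositions of the $V_i$ into indecomposable summands, using (V2) and (V4).
\end{proof}

Thus $\Ver_p$ has $9$ trialities for $p=3$, $13$ for $p=5,7$, and $14$ for $p\ge11$.

\begin{corollary}\label{co:Hurwitz}
A Hurwitz algebra in $\Ver_{p^\infty}$ is determined up to isomorphism by its triality. The trialities that occur are $S_1$, $S_2$, $\bQ(X,X,X)$, $\bO(W,X,X,X)$ and $\bC(X)$. The underlying objects are
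\[
\one,\qquad \one^2,\qquad \End X,\qquad \End X\oplus(W\otimes X),\qquad \one\oplus S^6X .
\]
\end{corollary}

\begin{proof}
Call $u\in\Hom(\one,V_i)$ a unit vector if $b(u,u)=2$. Given unit vectors $u_1$ in $V_1$ and $u_2$ in $V_2$, the product $x\cdot y=(xu_2)(yu_1)$ makes $V_0$ a Hurwitz algebra with unit $u_1u_2$. This is Kaplansky's trick. Every Hurwitz algebra arises in this way from its own triality, with $u_1=u_2=1$. The trialities in the statement are exactly those in Table \ref{ta:list} with unit vectors in all three objects.

For a unit vector $u$ in $V_i$, the maps $x\mapsto b(u,x)u-x$ and $L_u$ give an isomorphism from $T$ to the triality with $V_j$ and $V_l$ exchanged. So the order of the $V_i$ does not matter. The products of two such maps, with the same $i$, are automorphisms of $T$.

The $V_i$ are semisimple, so the spaces $\Hom(\one,V_i)$ form one of the trialities $S_1,S_2,S_4,S_8$. On it, those products generate $\mu_2^2$, a two-dimensional torus, $SL_2^3$ or $\mathrm{Spin}_8$, respectively. Each of these groups is transitive on the pairs $(u_1,u_2)$. So the algebra does not depend on the pair.
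\end{proof}

For $p=3$ and planes $X_0,X_1$, this is the classification of the Hurwitz superalgebras in \cite{EO}.

\begin{corollary}\label{co:general}
A triality $T$ in any symmetric tensor category of odd characteristic generates a tensor subcategory of moderate growth. If the category is Frobenius exact or finite, this subcategory has a fibre functor to $\Ver_{p^\infty}$, which takes $T$ to a triality in Table \ref{ta:list}, up to permutation. In the Frobenius exact case, only the planes $X_0$ and $X_1$ occur.
\end{corollary}

\begin{proof}
The object $V_0\oplus V_1\oplus V_2$ is self-dual and has $\alt\le24$, by Theorem \ref{th:alt}. Objects with finite $\alt$ have moderate growth \cite[Section 4]{CEO}. Now apply the theorems of \cite{CEO} and \cite{OAI,CF} recalled in the Introduction. The first of them gives a functor to $\Ver_p$.
\end{proof}

Let $T$ and $T'$ be obtained from $S_r$ and $S_s$, $r,s\in\{4,8\}$, as in Example \ref{ex:models}. By the proof of Lemma \ref{le:schur}(c), the inclusion $\tri(S_r)\to\bigoplus\frso(V_i)$ and the surjection $\sum t^i$ in the other direction both split equivariantly. So the functor takes $\tri(S_r)$ to $\tri'(T)$, and
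\begin{equation}\label{eq:F}
\frg'(T,T')\cong F\bigl(\frg(S_r,S_s)\bigr).
\end{equation}
Here $F$ is the product of the functors for $T$ and for $T'$. The algebra $\frg(S_r,S_s)$ is $\frso_{12}$, $\mathfrak e_7$ or $\mathfrak e_8$ \cite{E04}. The same argument applies with $T'=S_1$, and gives $F(\mathfrak f_4)$ for $r=8$.

\begin{corollary}\label{co:simple}
In $\Ver_{p^\infty}$, the Lie algebra $\frg(T,T')$ is simple except in the following cases, up to the order of $T,T'$ and of the $V_i$:
\begin{enumerate}
\item[(a)] $T=T'=S_2$, where it is a direct sum of two ideals;
\item[(b)] $p=5$, $T=\bB(X_1,Y)$ and $T'=S_1$, where it is a direct sum of two ideals $S^2Y\oplus\Pi Y$;
\item[(c)] $p=3$ and $T\ne S_2=T'$, where $\frg'$ is simple and $\frg/\frg'\cong\one$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) is classical, and (c) follows from Lemma \ref{le:schur}(c) and Theorem \ref{th:simple}. In case (b) of that theorem, $\Pi\otimes V_i$ is a plane $Y$, by Lemma \ref{le:plane}. So $T=\bB(X_1,Y)$, by Corollary \ref{co:unique}.

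Now decompose $\mathfrak f_4$ under $SL(X)\times SL(Y_1)\times SL(Y_2)\to\mathrm{Spin}_5\times\mathrm{Spin}_4$, where $X,Y_1,Y_2$ are copies of $k^2$:
\[
\mathfrak f_4=\Lambda^2S^4X\oplus(S^4X\otimes Y_1\otimes Y_2)\oplus\bigoplus_{j=1,2}\bigl(S^2Y_j\oplus(S^3X\otimes Y_j)\bigr).
\]
The functor sends $X$ to $X_1$, and both $Y_j$ to $Y$. It kills the first two terms. By equivariance, the two remaining terms become commuting subalgebras.
\end{proof}

\section{The Lie superalgebras in the complete Magic Square}\label{se:super}

The superspaces are the sums of copies of $\one$ and $\Pi$. By Theorem \ref{th:class}, for $p\ge7$ every triality of superspaces is purely even. The other two cases are described below.

Each of the new trialities has exactly one purely even $V_i$. A unit vector in it exchanges the other two. So two such trialities have two relative positions. We call them \emph{aligned} if their even objects have the same index.

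\subsection{Characteristic $3$}
Here $X_1=\Pi$. Write $\bQ_a$ and $\bO_a$ for the members of the families $\bQ$ and $\bO$ in which $a$ planes are equal to $X_1$ and the rest to $X_0$. There are nine of them. Six are used in \cite{CE}:
\[
\bQ_3=S_1,\quad\bO_4=S_2,\quad\bQ_0=S_4,\quad\bO_0=S_8,\quad\bO_3=S_{1,2},\quad\bO_1=S_{4,2}.
\]
The last two come from the Hurwitz superalgebras of dimensions $1|2$ and $4|2$. The other three have superdimensions
\[
\bQ_2:(1|0,\,0|2,\,0|2),\qquad \bQ_1:(4|0,\,0|2,\,0|2),\qquad \bO_2:(5|0,\,0|4,\,0|4).
\]

Table \ref{ta:three} shows the three new columns. There $\frg(r,s)$ denotes the simple algebra $\frg'$ attached in \cite{CE} to the composition superalgebras of total dimensions $r$ and $s$. In a double entry, the aligned position comes first.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
 &$\bQ_2$&$\bQ_1$&$\bO_2$\\ \hline
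$S_1$&$\osp(2|2)$&$\osp(1|4)$&$\psl(4|1)$\\
$S_2$&$\frg(1,3)$&$\psl(4|1)$&$\frg(3,3)$\\
$S_4$&$\osp(4|4)$&$\osp(8|2)$&$\el(5;3)$\\
$S_8$&$\el(5;3)$&$\frg(4,6)$&$\frg(6,6)$\\
$S_{1,2}$&$\psl(4|1)$&$\frg(1,6)$&$\frg(2,6)$\\
$S_{4,2}$&$\frg(4,3)$&$\el(5;3)$&$\frg(8,3)$\\ \hline
$\bQ_2$&$\frso_6$, $\osp(1|4)$&$\frsp_6$, $\osp(5|2)$&$\frg(2,4)$, $\frg(1,6)$\\
$\bQ_1$&&$\frso_9$, $\osp(4|4)$&$\frg(1,8)$, $\frg(4,3)$\\
$\bO_2$&&&$\frg(2,8)$, $\frg(3,6)$
\end{tabular}
\medskip
\caption{The new entries $\frg'(T,T')$ in characteristic $3$}\label{ta:three}
\end{table}

To justify the table we use \eqref{eq:F}. For two trialities of the family $\bQ$, it gives the orthosymplectic superalgebra of $XX'\oplus YY'\oplus ZZ'$. Each summand has superdimension $4|0$, $0|2$ or $1|0$, according as none, one or both of its planes are $\Pi$.

In the other cases we have $\mathfrak e_8$ with eight copies of $SL_2$, or $\mathfrak e_7$ with seven, as in \cite{E07}. The roots are the $\pm2\epsilon_a$, together with the sums $\pm\epsilon_a\pm\epsilon_b\pm\epsilon_c\pm\epsilon_d$ over certain quadruples. For $\mathfrak e_8$, these quadruples are the affine planes of $\mathbb F_2^3$. For $\mathfrak e_7$, they are the complements of the lines of the Fano plane. So automorphisms of the Lie algebra permute the copies of $SL_2$ by $AGL_3(2)$, respectively $GL_3(2)$.

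Hence $\frg'$ depends only on the orbit of the set of copies that are sent to $\Pi$. The orbit is determined by the cardinality of the set, with three exceptions. For $\mathfrak e_8$, a set of four may or may not be a plane. For $\mathfrak e_7$, a set of three may or may not be a line, and a set of four may or may not be the complement of a line. The pairs in \cite{CE} realize all the orbits except the sets of two and of five points for $\mathfrak e_7$. This gives the table, once $\frg(\bO_2,S_4)$ and $\frg(\bO_2,S_1)$ have been identified. That is done in Proposition \ref{pr:names}.

\subsection{Characteristic $5$}
Besides $S_1,S_2,S_4,S_8$, there is exactly one triality of superspaces. It is $\bK=\bB(X_1,X_0)$, of superdimensions $(3|0,\,0|2,\,0|2)$. By Corollary \ref{co:simple}, all the entries in its row are simple, except $\frg(\bK,S_1)=\osp(1|2)\oplus\osp(1|2)$.

\subsection{Even and odd parts}
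For any $T$ and $T'$, the map $x\otimes x'\mapsto\sigma_{x,x'}$ identifies the subalgebra $W_i\oplus[W_i,W_i]$ with $\frso(V_i\oplus V_i')$. Apply this with an index $i$ for which $W_i$ is even. Comparing weights then gives Table \ref{ta:parts}, where $(d)$ denotes a module of dimension $d$.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|cc}
$p$&$T,T'$&even part&odd part\\ \hline
$3$&$\bO_2,S_1$&$\frso_6$&$(4)\oplus(4)^*$\\
$3$&$\bO_2,S_4$&$\frso_9\oplus\frsl_2$&$\mathrm{spin}_9\otimes(2)$\\ \hline
$5$&$\bK,S_2$&$\frso_5\oplus k$&$\mathrm{spin}_5\oplus\mathrm{spin}_5$\\
$5$&$\bK,S_4$&$\frso_7\oplus\frsl_2$&$\mathrm{spin}_7\otimes(2)$\\
$5$&$\bK,S_8$&$\frso_{11}$&$\mathrm{spin}_{11}$\\
$5$&$\bK,\bK$ aligned&simple, of dimension $23$&$0$\\
$5$&$\bK,\bK$ not aligned&$\frsp_4$&$(12)$
\end{tabular}
\medskip
\caption{The remaining entries}\label{ta:parts}
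\end{table}

Only the last row needs comment. There the odd part is $(S^2Y\otimes Y')\oplus(Y\otimes S^2Y')$ as a module for $\frsl(Y)\oplus\frsl(Y')\subset\frsp_4$, with $Y$ and $Y'$ copies of $k^2$. (This decomposition is the one in Elduque's model of $\brj(2;5)$ \cite{E09}.) The two summands are irreducible and not isomorphic, and the even $W_i$ maps each onto the other. So the odd part is the irreducible module of highest weight $\omega_1+\omega_2$.

\begin{proposition}\label{pr:names}
In characteristic $3$, $\frg(\bO_2,S_1)\cong\psl(4|1)$ and $\frg(\bO_2,S_4)\cong\el(5;3)$. In characteristic $5$, $\frg(\bK,S_4)\cong F(4)$ and $\frg(\bK,S_8)\cong\el(5;5)$, and the non-aligned $\frg(\bK,\bK)$ is isomorphic to $\brj(2;5)$.
\end{proposition}

\begin{proof}
The five named superalgebras have the even and odd parts shown in Table \ref{ta:parts} \cite{BGL,E09}. They have nondegenerate even invariant forms, since their Cartan matrices are symmetrizable. Ours have such forms too: by \eqref{eq:F}, they inherit them from $\mathfrak e_7$ and $\mathfrak e_8$.

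The form determines the bracket of odd elements, through $([u,v],a)=(u,[v,a])$. Its restrictions to the odd part, and to each simple ideal of the even part, are unique up to scalars. So the odd bracket is determined up to one nonzero scalar for each simple ideal. If there is only one ideal, rescaling the odd part gives the isomorphism.

If there are two, it remains to see that the ratio of the scalars is fixed. The Jacobi identity for odd elements is linear in the two scalars. If two different ratios satisfied it, so would the $\frsl_2$-component alone. That component is
\[
[x\otimes u,y\otimes v]=(x|y)\,\gamma_{u,v},\qquad \gamma_{u,v}=\omega(u,\cdot)v+\omega(v,\cdot)u,
\]
where $(\cdot|\cdot)$ is the symmetric form of the spin module and $\omega$ is the skew form of $k^2$. But it fails the identity on $x\otimes u$, $x\otimes u$, $y\otimes v$, whenever $(x|x)\ne0=(x|y)$, $y\ne0$ and $\omega(u,v)\ne0$.
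\end{proof}

Thus the complete square contains the ten superalgebras of \cite{CE} that are specific to characteristic $3$, together with $\el(5;3)$, $\el(5;5)$ and $\brj(2;5)$. By Theorem \ref{th:class}, no further triality of superspaces can be added to it.

\end{document}
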